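\documentclass[aps,twocolumn,prl,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\D}{{\cal D}}
\newcommand{\Mrd}{M_{\rm rd}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Measuring black hole kicks without a model of the merger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The black hole left by a binary merger recoils with a velocity known as its kick. Existing gravitational-wave methods obtain this velocity with the help of numerical relativity, which supplies either the kick itself or the remnant mass against which a Doppler shift is measured. We show that this input can be removed, and determine which components of the kick remain measurable. We assume a post-Newtonian inspiral and a perturbed Kerr remnant whose mass, spin, velocity and mode amplitudes are free. For non-precessing binaries we obtain the whole kick vector, in closed form, from the change of polarization between inspiral and ringdown. For generic binaries the dominant quadratic mode gives the Doppler factor, and hence the radial kick, up to a finite ambiguity that is absent under an explicit condition. The transverse kick is then exactly unobservable. The best errors on the radial kick are about $3/\rho$ and $1/(2\rho_Q)$ times the speed of light, where $\rho$ and $\rho_Q$ are the signal-to-noise ratios of the fundamental and quadratic modes, so very loud signals are needed. Such a measurement would test momentum conservation with a recoil that owes nothing to a prediction of the radiated momentum or energy.
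\end{abstract}
\maketitle

\paragraph*{\textbf{Introduction}}

A decade after their first detection \cite{GW150914}, gravitational waves (GWs) from binary black holes (BBHs) are observed routinely, and planned detectors will record signal-to-noise ratios (SNRs) in the thousands. According to General Relativity, these waves remove linear momentum from the binary \cite{Bekenstein}. The remnant black hole (BH) is left with a kick $\vec K$ of up to about $5000$\,km/s \cite{Gonzalez,Lousto}, which can eject it from its host \cite{Merritt}. In this letter we show how to measure $\vec K$ without any prediction of what happens during the merger.

Calder\'on Bustillo, Clark, Laguna and Shoemaker \cite{CB18} showed that higher modes locate the observer relative to the kick. With non-precessing numerical relativity (NR) templates, they distinguished a line-of-sight (or radial) kick $K_r$ of $120$\,km/s from zero at an SNR of $15$. NR surrogates later extended this to the full vector and to precessing sources \cite{Varma20}. Kicks have since been inferred for GW200129 \cite{Varma22}, GW190412 \cite{CB22} and entire catalogs \cite{Islam,Llobera}. In all these works the data fix the parameters of the binary, and the kick is the one that the theory predicts for those parameters.

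A second approach looks for the Doppler shift of the ringdown \cite{Favata,Gerosa}. Mahapatra, Favata and Arun \cite{Mahapatra} forecast its precision and turned it into a test of momentum balance. However, a Doppler-shifted BH rings like a BH of a different mass. This method therefore needs an NR prediction of the remnant mass, that is, of the radiated energy. It is also limited to the radial component.

Here we use two other effects of the recoil. First, aberration changes the apparent orientation of the source. This effect is known \cite{Boyle,Bonvin}, and the phase shift it causes was proposed as a signature of kicks in \cite{Torres}. It is also known that the ringdown polarization of a non-precessing binary encodes its inclination \cite{Isi,Khusid}. We combine these facts into an exact inversion for $\vec K$. Second, beaming changes the apparent distance of the source. A linear ringdown of unknown amplitude cannot reveal this, but we show that its quadratic mode \cite{Mitman,Cheung} can. For this we use the couplings computed in \cite{Ma,Bourg,Khera}. Ref.~\cite{Bourg} noted that the quadratic amplitudes determine their linear parents. We carry out such a reconstruction along a single line of sight, with unknown distance and orientation. To our knowledge, neither effect has been used before to obtain a kick without a merger model.

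\paragraph*{\textbf{Remnant rest frame}}

We use geometric units and signature $(-+++)$. In the initial rest frame of the binary, let $k=(1,\vec n)$ be the null vector pointing to the observer and $U=\gamma(1,\vec K)$ the four-velocity of the remnant. With $K_r=\vec K\cdot\vec n$, the Doppler factor is
\begin{equation}
\D=-k\cdot U=\gamma(1-K_r).
\end{equation}
It gives the radial kick through $K_r=1-\D+(\gamma-1)(1-K_r)$. The last term is of second order, and is below $43$\,km/s for $|\vec K|\le5000$\,km/s. It also gives the exact bound $|\vec K|\ge\tanh|\ln\D|$, so that $\D\neq1$ proves a recoil.

A proper time $\tau$ on the remnant corresponds to a retarded time $-k\cdot U\tau=\D\tau$. The null separation $rk$ between emission and reception has length $-rk\cdot U=\D r$ in the remnant frame. The strain $h=h_+-ih_\times=h_{ab}e^{*a}e^{*b}$ is unchanged when a multiple of $k$ is added to the complex polarization vector $e$, so it differs between frames only by a phase. Hence a remnant of mass $M_f$ rings with an apparent mass $\Mrd$, and its dimensionless waveform is observed multiplied by a factor $\kappa$, where
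\begin{equation}
\Mrd=\D M_f,\qquad \kappa=\frac{M_f}{\D d_L}=\frac{\Mrd}{\D^2d_L}.
\label{scaling}
\end{equation}
Masses include the cosmological redshift, and $d_L$ is the luminosity distance of the binary.\footnote{Any lensing magnification common to the whole signal is included in $d_L$. In the full theory the two frames also differ by a supertranslation \cite{Boyle}. Along one line of sight this shifts the time origin and adds a constant to $h$, and we leave both free.}

A non-precessing binary is symmetric under reflection in its orbital plane, whatever its mass ratio and eccentricity. The kick then lies in this plane and the final spin is along its normal $Z=(0,0,0,1)$. We choose axes such that
\begin{equation*}
\vec n=(\sin\iota,0,\cos\iota),\quad e=(0,\cos\iota,i,-\sin\iota)/\sqrt2 .
\end{equation*}
The polarization angle $\psi$ is defined by writing the observer's polarization vector as ${\rm e}^{-i\psi}e$. Let $\iota_f$, $\psi_f$ and $e_f$ be the same quantities in the remnant frame, and $\Delta\psi=\psi_f-\psi$. The inclination obeys
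\begin{equation}
\cos\iota_f=k\cdot Z/\D=\cos\iota/\D .
\label{cos}
\end{equation}
Since $e_f$ is orthogonal to $U$, it equals ${\rm e}^{i\Delta\psi}[e+(e\cdot U)k/\D]$. We contract this with $Z$, using $e_f\cdot Z=-\sin\iota_f/\sqrt2$ and $e\cdot U=\gamma(K_x\cos\iota+iK_y)/\sqrt2$, and find
\begin{equation}
\sin\iota_f\,{\rm e}^{-i\Delta\psi}=\frac{\sin\iota-K_x-iK_y\cos\iota}{1-K_x\sin\iota}.
\label{aberration}
\end{equation}
Eqs.~(\ref{scaling})--(\ref{aberration}) hold to all orders in $\vec K$.

\paragraph*{\textbf{Analysis}}

We ask what the data determine about $\vec K$ when both polarizations are measured and the merger is discarded. We make two assumptions about the signal.

(i) Its early part is a post-Newtonian inspiral. This provides the total mass $M$, the distance $d_L$ and, for non-precessing binaries, $\iota$ and $\psi$ modulo $\pi/2$ \cite{Schutz,Cutler}.

(ii) Its late part is the ringdown of a Kerr BH. No relation is imposed between the binary and the mass, spin, velocity or linear mode amplitudes of this BH, except for reflection symmetry where stated. The frequency $\Omega=\omega(\chi)/\Mrd$ of the prograde $(\ell,m,n)=(2,2,0)$ mode provides $\Mrd$ and the dimensionless spin $\chi$ \cite{Echeverria}. We take $\Omega$ and $2\Omega$ to be distinct from the other frequencies present, so that their amplitudes can be fitted.

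Let $x=\cos\iota_f$, measured from the final spin. With $\tau$ in units of $M_f$, the part of the dimensionless waveform that we use is
\begin{align}
&AS(x)\,{\rm e}^{2i\varphi-i\omega\tau}\nonumber\\
&+AS(x)(1-x^2)[\alpha(x)A+\beta(x)B]\,{\rm e}^{4i\varphi-2i\omega\tau}\nonumber\\
&+\text{mirror}.
\label{model}
\end{align}
Here $S$ is the spin $-2$ spheroidal harmonic of the mode, and $A,B$ are free complex amplitudes. ``Mirror'' denotes the complex conjugate of the displayed terms with $A\leftrightarrow B$ and $x\to-x$. Reflection symmetry means $B=A$.

The second line is the quadratic mode. It has no $B^2$ term, because that channel vanishes identically at every spin \cite{Bourg,Khera}. The couplings $\alpha,\beta$ are fixed by $\chi$ through second-order perturbation theory. Where they are used, we assume that they are analytic in $x\in[-1,1]$ and $\chi\in[0,1)$. At $\chi=0$ only $\ell=4$ is sourced, so they are constants. In the standard normalization, $\alpha$ and $\alpha+\beta$ then correspond to $0.137{\rm e}^{-0.083i}$ \cite{Ma,Bourg} and $0.1534{\rm e}^{-0.068i}$ \cite{Khera}, giving $|\beta/\alpha|\simeq0.12$.

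The observer measures the amplitudes $R_j,L_j$ of the two circular polarizations in
\begin{equation*}
h=\sum_{j=1,2}\left(R_j{\rm e}^{-ij\Omega t}+L_j^*{\rm e}^{ij\Omega^*t}\right)+\dots
\end{equation*}
We absorb the azimuth and time origin into $A$ and $B$, and write $F_\pm=F(\pm x)$ for any function $F$. Then
\begin{align}
R_1&=\kappa{\rm e}^{2i\psi_f}AS_+,\qquad L_1=\kappa{\rm e}^{-2i\psi_f}BS_-,\label{linear}\\
p_R&\equiv R_2/R_1=(1-x^2)(\alpha_+A+\beta_+B),\nonumber\\
p_L&\equiv L_2/L_1=(1-x^2)(\beta_-A+\alpha_-B).\label{quadratic}
\end{align}

To invert these relations we need control of $S$ at the complex spheroidicity $c=\chi\omega$. The known spectrum satisfies $|c|\le1$ and $\re c\ge0$ at all spins \cite{Berti}. We now prove that, for every complex $|c|\le1$, $S=(1+x)^2g(x)$ with $g$ free of zeros on $[-1,1]$ and
\begin{equation}
\left|\frac{g'}{g}-\frac{2c}{3}\right|\le\frac{|c|^2}{2}.
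\label{lemma}
\end{equation}
The term $2c/3$ is the usual first-order correction \cite{Press}. What we need is the uniform remainder.

The angular Teukolsky equation \cite{Press} reads
\begin{equation*}
(1-x^2)g''+(4-6x)g'+(c^2x^2+4cx+\lambda)g=0,
\end{equation*}
with eigenvalue $\lambda$. Setting $g'/g=c(\frac23+u)$ and $s=(1+x)/2$ turns it into
\begin{equation}
s(1-s)\frac{du}{ds}+(5-6s)u+2cs(1-s)f={\rm const},
\label{riccati}
\end{equation}
where $f=u^2+\frac43u-\frac59$ and the constant fixes $\lambda$. The first two terms map $s^n$ to $(n+5)s^n-(n+6)s^{n+1}$. By telescoping, (\ref{riccati}) therefore holds if $u=cTf$, where $T$ is the linear map
\begin{equation*}
Ts^n=\frac{2(1+s+\dots+s^n)}{(n+6)(n+7)}-\frac{2s^{n+1}}{n+7}.
\end{equation*}
We work with power series in the complete, submultiplicative norm $\|\sum u_ns^n\|=\sum|u_n|$. For all $n\ge0$,
\begin{equation*}
\|Ts^n\|=\frac{4n+14}{(n+6)(n+7)}\le\frac13 .
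\end{equation*}
On the ball $\|u\|\le\frac12$ we thus have $\|cTf\|\le\frac{|c|}{3}(\frac14+\frac23+\frac59)\le\frac{|c|}{2}$, and $u\mapsto cTf$ has Lipschitz constant at most $\frac13(1+\frac43)=\frac79$. It has a unique fixed point, which obeys $\|u\|\le|c|/2$. The function $g=\exp\int_0^xc(\frac23+u)\,dx$ is bounded and non-zero on $[-1,1]$, so it is a regular eigenfunction. The iteration converges uniformly in $c$, so $g$ is the analytic continuation of the $\ell=2$ solution $g=1$ at $c=0$. This proves (\ref{lemma}).

For the ratio $W(x)=S(-x)/S(x)$ it follows that
\begin{equation}
\Lambda\equiv-\frac{d\ln|W|}{dx}\ge\frac{4}{1-x^2}+\frac43\re c-|c|^2\ge3 .
\label{monotone}
\end{equation}
Hence $|W|$ decreases strictly from $\infty$ to $0$ on $(-1,1)$, at every spin.

\paragraph*{\textbf{Results}}

The Doppler method \cite{Favata,Gerosa,Mahapatra} measures the product $\D M_f$ and takes $M_f$ from NR. We now separate the two factors using the data. We first treat exact measurements, starting with the class of binaries studied in \cite{CB18}, and then include noise.

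\textit{1. Non-precessing binaries.} If $\cos\iota\ne0$ and $\sqrt2|\vec K|<\sin\iota$, the inspiral and the fundamental mode determine the kick vector and the remnant mass uniquely:
\begin{equation}
\begin{aligned}
K_x&=\frac{\sin\iota-\sin\iota_f\cos\Delta\psi}{1-\sin\iota\sin\iota_f\cos\Delta\psi},\\
K_y&=\frac{\cos\iota\sin\iota_f\sin\Delta\psi}{1-\sin\iota\sin\iota_f\cos\Delta\psi},\\
M_f&=\Mrd\cos\iota_f/\cos\iota .
\end{aligned}
\label{kick}
\end{equation}

To see this, set $B=A$ in (\ref{linear}), which gives
\begin{equation}
L_1/R_1={\rm e}^{-4i\psi_f}W(\cos\iota_f).
\label{ratio}
\end{equation}
The excitation amplitude and the distance have cancelled. By (\ref{monotone}), the modulus fixes $\iota_f$.\footnote{The final spin may be parallel or antiparallel to the orbital angular momentum. By (\ref{cos}), the correct choice is the one that gives $\cos\iota$ and $\cos\iota_f$ the same sign.} The phase then fixes $\Delta\psi$ modulo $\pi/2$. Our hypothesis implies $|K_y\cos\iota|<\sin\iota-K_x$, so $|\Delta\psi|<\pi/4$ by (\ref{aberration}) and the branch is unique. The real part of (\ref{aberration}) gives $K_x$, and with it
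\begin{equation*}
1-K_x\sin\iota=\frac{\cos^2\iota}{1-\sin\iota\sin\iota_f\cos\Delta\psi}.
\end{equation*}
The imaginary part then gives $K_y$, and (\ref{scaling}) and (\ref{cos}) give $M_f$.

For kicks below $600$\,km/s, the inequality excludes only inclinations within $0.2^\circ$ of the poles. The radial kick is $K_x\sin\iota$, and the kick-frame azimuth of \cite{CB18} is $\bar\varphi=-\arg(K_x+iK_y)$. The entire four-momentum lost by the source, $M(1,\vec0)-M_fU$, follows without integrating any flux.

\textit{2. Generic binaries.} With precession, $B/A$ is unknown and the final spin axis is not fixed by symmetry. We therefore add the quadratic mode. Suppose that $R_1L_1\ne0$ and $(p_R,p_L)\ne(0,0)$, and define the functions of $x$
\begin{gather*}
a=\alpha_-p_R-\beta_+p_L,\qquad b=\alpha_+p_L-\beta_-p_R,\\
N=\alpha_+\alpha_--\beta_+\beta_-.
\end{gather*}
Eq.~(\ref{quadratic}) is linear in the unknown amplitudes, and gives $(1-x^2)N\,(A,B)=(a,b)$. Eq.~(\ref{linear}) gives $|R_1S_-B|=|L_1S_+A|$. Hence $x$ is a root of
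\begin{equation}
\Phi(x)=|R_1S_-b|^2-|L_1S_+a|^2 .
\label{Phi}
\end{equation}
Eq.~(\ref{linear}) also gives $R_1L_1=\kappa^2AB(1-x^2)^2g_+g_-$. Where $N\ne0$, combining this with (\ref{scaling}) yields
\begin{equation}
\D^4=\left(\frac{\Mrd}{d_L}\right)^2\frac{a\,b\,g_+g_-}{N^2R_1L_1}.
\label{doppler}
\end{equation}
Only measured quantities and properties of the Kerr metric enter (\ref{Phi}) and (\ref{doppler}). The degeneracy between mass and Doppler shift is broken in the following sense.

(a) Suppose that $\alpha(-1)\ne\pm\beta(1)$ and that $N$ is not identically zero. Then the data allow only finitely many values of $\D$, unless $p_L/p_R$ belongs to a finite set that depends only on $\chi$.

(b) Suppose that $\alpha\ne0$, $|\beta|\le\mu|\alpha|$ and $|\alpha'|,|\beta'|\le\eta|\alpha|$ on $[-1,1]$, and that for some $X\ge1$
\begin{equation}
\eta\,(2+X+X^{-1})<3(1-\mu).
\label{criterion}
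\end{equation}
Then $\D$ is unique among remnants with $X^{-1}\le|B/A|\le X$.

To prove (a), note that $S(-1)=0$ and $S(1)\neq0$. Thus $\Phi(1)$ and $\Phi(-1)$ both vanish only if $a(1)=b(-1)=0$, that is,
\begin{equation*}
\alpha(-1)p_R=\beta(1)p_L,\qquad\alpha(-1)p_L=\beta(1)p_R .
\end{equation*}
This would require $\alpha(-1)^2=\beta(1)^2$. The analytic function $\Phi$ is therefore not identically zero, and has finitely many roots. The function $N$ also has finitely many zeros. At each of them (\ref{quadratic}) is solvable for at most one value of $p_L/p_R$, and these values form the excluded set. Every other root of $\Phi$ gives at most one $\D$ through (\ref{doppler}).

To prove (b), note that $|N|\ge(1-\mu^2)|\alpha_+\alpha_-|>0$, so $a$ and $b$ never vanish together. At a root of $\Phi$, the ratio $\xi=b/a$ has modulus $|L_1/(R_1W)|$. By (\ref{monotone}), the points where $|L_1/(R_1W)|$ lies in $[X^{-1},X]$ form an interval $I$, and the admissible roots are those in $I$. We differentiate $\xi$ at fixed data and substitute $Np_R=\alpha_+a+\beta_+b$ and $Np_L=\beta_-a+\alpha_-b$. With $F'_\pm=F'(\pm x)$,
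\begin{align*}
N\xi'/\xi={}&(\alpha'_++\beta'_+\xi)(\alpha_-+\beta_-/\xi)\\
&+(\alpha'_-+\beta'_-/\xi)(\alpha_++\beta_+\xi).
\end{align*}
At every root in $I$ this gives
\begin{equation*}
\left|\frac{\xi'}{\xi}\right|\le\frac{\eta(1+\mu)(2+|\xi|+|\xi|^{-1})}{1-\mu^2}<3\le\Lambda .
\end{equation*}
So $|\xi W|$ has negative slope there, and so does $\Phi$. A smooth function with negative slope at all its zeros in an interval has at most one such zero. This proves (b).

The hypotheses of (a) hold at $\chi=0$, where $|\beta/\alpha|\simeq0.12$. By analyticity in $\chi$, they can fail only at isolated spins. The ratios between the allowed values of $\D$ depend only on $\chi$, $x$ and $B/A$. Once these are fixed, a zero kick is therefore excluded for all but finitely many true values of $\D$. A false root must also make the right side of (\ref{doppler}) real and positive, a further condition that we have not used.

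Since $\eta\to0$ as $\chi\to0$, (\ref{criterion}) holds for any given $X$ at small enough spin. We have not evaluated it with the full couplings at large spin. As an illustration only, keep just the $\ell=4$ spherical harmonic of the quadratic mode. Then $\alpha,\beta\propto1/g$, and (\ref{lemma}) gives $\eta<0.33$ at $\chi=0.7$, where $c\simeq0.373-0.057i$. In this truncation (\ref{criterion}) holds with $X=4$ whenever $\mu\le0.3$, while the computed ratio of the two channels is about $1/7$ \cite{Khera}.

\textit{3. Unobservable components.} For generic binaries, no function of $\vec K$ beyond $\D$ is determined under assumptions (i) and (ii), even if all linear and nonlinear modes are measured.

Consider the null rotations, the Lorentz transformations that map $k\to k$ and $e\to e+\zeta k$ with $\zeta$ complex. Applying one to the whole post-merger solution gives another solution allowed by (ii). It preserves $k\cdot U$ and $h_{ab}e^{*a}e^{*b}$ along the line of sight, so the observed ringdown is unchanged. However, it shifts $e\cdot U$ by the arbitrary amount $\zeta\D$. A unit timelike vector is fixed by $k\cdot U$ and $e\cdot U$. Hence all kicks with the same $\D$ fit the data equally well.

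Nonlinearity is also necessary for result 2. In a linear ringdown, any change of $\D$ is cancelled by setting $M_f=\Mrd/\D$ and rescaling the free amplitudes in proportion to $1/\kappa$.

\textit{4. Precision.} We consider two independent channels that measure $h_+$ and $h_\times$ in Gaussian noise with equal spectra. We work at leading order in the inverse SNR, hold $\Mrd$, $\chi$ and the inspiral parameters fixed, and neglect the overlap between opposite circular polarizations. Each SNR refers to the part of a mode that is orthogonal to all other fitted terms. An amplitude with SNR $\varrho$ then has independent errors $1/\varrho$ in its phase and in the logarithm of its modulus.

For result 1, let $\rho$ be the SNR of the fundamental mode. Its square is shared between $R_1$ and $L_1$ in the proportion $1:|W|^2$, so $\ln|L_1/R_1|$ has error $(|W|+|W|^{-1})/\rho$. For small kicks, (\ref{cos}) gives $\delta x=x\,\delta K_r$. Therefore
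\begin{equation}
\sigma_{K_r}=\frac{|W|+|W|^{-1}}{|x|\Lambda\rho}
\;\xrightarrow{c\to0}\;\frac{1+6x^2+x^4}{2|x|(1-x^2)\rho}.
\label{error1}
\end{equation}
This is the Cram\'er--Rao bound for this mode, because $(A,\vec K)\mapsto(R_1,L_1)$ is invertible. The last expression equals $(2v+1/v)/\rho$ with $v=2|x|/(1-x^2)$. Its minimum is $2\sqrt2/\rho$, at $|x|=\sqrt3-\sqrt2$ or $\iota\simeq71^\circ$. Spin changes this little: for $\chi=0.7$ and $x=0.3$, (\ref{lemma}) gives $\rho\,\sigma_{K_r}=2.9\pm0.2$. Thus $\sigma_{K_r}\simeq90$\,km/s at $\rho=10^4$. If $\iota$ is obtained from the quadrupole polarization of the inspiral, its error adds in quadrature the $c=0$ expression with the inspiral SNR.

For result 2, let $\rho_Q$ be the SNR of the quadratic mode. At fixed $R_1$, $L_1$, $x$ and $\psi_f$, both $R_2$ and $L_2$ scale as $\D^2$. The Fisher information on $\ln\D$ along this family is $4\rho_Q^2$, so for small kicks
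\begin{equation}
\sigma_{K_r}\ge\frac{1}{2\rho_Q}.
\label{error2}
\end{equation}
The bound is reached for $B=A$ and $x=0$, if this root is simple and the errors in $R_1,L_1$ are negligible. Indeed, (\ref{doppler}) is symmetric under $R\leftrightarrow L$, $x\to-x$, and homogeneous of degree two in $(R_2,L_2)$. At that point it is therefore stationary in $x$, and $4\,\delta\ln\D=\re(\delta\ln R_2+\delta\ln L_2)$, with each term having error $\sqrt2/\rho_Q$. Ref.~\cite{Khera} finds quadratic-mode SNRs of up to $970$ for a LISA source at redshift $1$, for which (\ref{error2}) is about $150$\,km/s. This number is a floor. Fitting other modes lowers $\rho_Q$, and half the fractional error in $\Mrd/d_L$ also enters $K_r$.

\paragraph*{\textbf{Conclusions}}

Previous methods obtain BH kicks from an NR prediction of the radiated momentum \cite{CB18,Varma20} or energy \cite{Gerosa,Mahapatra}. We have shown that neither is needed. For non-precessing binaries, Eq.~(\ref{kick}) gives the full kick vector and the true remnant mass at any final spin. For generic binaries, Eq.~(\ref{doppler}) gives the Doppler factor under the stated conditions on the Kerr couplings, and no other component of the kick can be measured without further assumptions. Comparing these values with the kick inferred from templates would test whether the remnant carries the momentum that the waves are predicted to remove.

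Our method does not lower the SNR at which a kick can be inferred. The $120$\,km/s kick that templates resolve at an SNR of $15$ requires $\rho\sim10^4$ here. Eq.~(\ref{kick}) also demands accurate symmetry: by (\ref{linear}), $|B/A|=1+\epsilon$ biases $K_r$ by $-\epsilon/(x\Lambda)$, so $|\epsilon|$ must be small compared with the kick. Eq.~(\ref{doppler}) has no such requirement, and its natural targets are kicks above $10^3$\,km/s in the loudest LISA events. Our error estimates are analytic and use an idealized detector. Their application will require the angular dependence of $\alpha$ and $\beta$ to about one part in $10^3$, and tests on simulated signals with realistic mode content and detector response.

\end{document}
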